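\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,enumitem}

\newlist{hyp}{enumerate}{1}
\setlist[hyp]{label={\bf(A\arabic*)}}
\newlist{facts}{enumerate}{1}
\setlist[facts]{label={\bf(F\arabic*)}}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newdefinition{rem}{Remark}
\newenvironment{proofof}[1]{\smallskip\noindent{\sc Proof of #1.}}{\hspace*{\fill}$\Box$\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\Jo}{J_{\mathrm{obs}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{frontmatter}
\title{Suboptimality of Observer-Based Feedback for Linear Systems\\ with Event-triggered Sampling}
\author{Claude}
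\date{Autonomous unpublished manuscript}

\begin{abstract}
We study output feedback control of a linear system with Gaussian noise and quadratic cost when each transmission from the sensor to the controller has a price. The standard design runs a copy of the plant between transmissions, applies a linear gain to its state, and samples by a rule that does not distinguish an error from its negative. This design is optimal for first-order plants, and its optimality in every dimension has been asserted in the literature. We prove that it fails in every dimension greater than one. For an open set of time-invariant single-input plants, a controller that departs from the observer after a prescribed number of silent steps has a strictly smaller long-run cost than every observer-based scheme, and than every scheme with a symmetric sampling rule. Two decoupled unstable modes are enough. We prove that the standard design can also be suboptimal in continuous time. A three-step example displays the mechanism on the shortest horizon where it can occur.
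\end{abstract}
\end{frontmatter}

\section{Introduction}

Event-triggered control replaces periodic communication by a rule that decides, from the measured data, when a transmission is worth making \cite{AB02,Tabu07}. Many designs share one architecture. The controller propagates a linear observer between transmissions and applies a fixed gain to its state, while the sensor transmits when an error signal is large in norm \cite{BBELL26,HD13,LL10}. Tanwani, Prieur and Fiacchini \cite{TPF16} combine such an observer with event-triggered sampling and dynamic quantization, and they leave open how to tune it so that the samples are as far apart as possible. A more basic question comes before any tuning: is the best trade-off between performance and sampling rate attained within this architecture at all?

The question has a precise meaning for linear plants with Gaussian noise and quadratic cost. The separation principle does not settle it, because the absence of a packet is itself informative. Molin and Hirche \cite{MH13} showed that the controller may apply the usual gain to the conditional mean of the state. If the sampling rule is symmetric in the estimation error, this mean is the state of a linear observer. Conversely, the best rule for that observer, studied in \cite{ABCS17,XH04}, is symmetric. Neither side can therefore improve on its own \cite{SBH22}, and the difficulty is to decide whether they can improve together.

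Lipsa and Martins \cite{LM11} proved that they cannot for first-order plants, using a majorization argument from \cite{HMY08}. The result was extended to rotationally symmetric models in \cite{NBTV13} and to the long-run average cost in \cite{CM17}. Asymmetric rules are known to help when the noise is bimodal \cite{MH17}. For Gaussian plants of general order the problem stayed open, and in \cite{SBHJ23} the symmetric design was asserted to be globally optimal in every dimension.

In this paper, we show that the answer is negative, so that the assertion of \cite{SBHJ23} cannot hold in the generality stated there. The reason is geometric. An optimal sensor stays silent either because the present error is small, or because it foresees that the next step will repay the present loss. The set on which it is silent is then a union of convex sets, with inward corners. A line through two opposite corners meets this set in a shorter chord than some parallel line that misses the origin. After a silence, the most likely value of the error in the transverse direction is thus different from zero. When a fast unstable mode magnifies that direction, the controller gains by acting on the more likely value, provided that the sensor adapts its rule accordingly.

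The contribution can be summarized as follows:
\begin{itemize}
\item Observer-based feedback is optimal for all time-invariant plants of order $n$ if and only if $n=1$. For each $n\ge2$ it fails on an open set of single-input problems (Theorem~\ref{thm:main}).
\item The failure also occurs in continuous time, where the sensor may transmit at any instant (Theorem~\ref{thm:ct}).
\item With time-varying data, it occurs in the plane on a horizon of three steps, and never on a horizon of two (Section~\ref{sec:example}).
\end{itemize}
These are results on the structure of optimal designs. The improvements obtained in our constructions are strictly positive but very small.

\section{Problem Setup}

We consider linear time-invariant systems
\begin{equation}\label{eq:plant}
x_{k+1}=Ax_k+Bu_k+w_k,\qquad y_k=Cx_k+v_k,\qquad k\ge1,
\end{equation}
with state $x_k\in\R^n$, input $u_k\in\R^m$ and measured output $y_k\in\R^p$. We write $\delta_k=1$ if a packet is sent at time $k$, and $\delta_k=0$ otherwise. Given a price $\lambda>0$, the cost is
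\begin{equation}\label{eq:cost}
J:=\limsup_{N\to\infty}\frac1N\,\E\sum_{k=1}^N\big(x_k^\top Qx_k+u_k^\top Ru_k+\lambda\delta_k\big).
\end{equation}
Throughout, $t^+:=\max\{t,0\}$.

\subsection{Information Processing in Closed-Loop}

A processor at the sensor chooses $\delta_k$ and the content of the packet as Borel functions of $y_1,\dots,y_k$. Packets arrive without delay and may have any precision. The controller chooses $u_k$ as a Borel function of $\delta_1,\dots,\delta_k$ and of the packets received so far. A choice of these functions is called a {\em scheme}, and $J^*$ denotes the infimum of \eqref{eq:cost} over all schemes. We make the usual assumptions:
\begin{hyp}
\item\label{ass:1} The pair $(A,B)$ is stabilizable, $Q>0$ and $R>0$. With $P$ the stabilizing solution of the control Riccati equation, we set
\[
\Lambda:=R+B^\top PB,\qquad K:=-\Lambda^{-1}B^\top PA,\qquad H:=\Lambda^{1/2}K .
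\]
\item\label{ass:2} The pair $(A,C)$ is detectable. The vectors $x_1,w_k,v_k$ are independent, centred and Gaussian. The noise covariances $\Sigma_w,\Sigma_v$ are positive definite, and $x_1$ has the steady-state prediction covariance of the Kalman filter.
\end{hyp}
The sensor can reproduce the inputs, so it can compute $\hat x_k:=\E[x_k\mid y_1,\dots,y_k]$. With $\hat x_0=0$ and $u_0=0$,
\[
\hat x_k=A\hat x_{k-1}+Bu_{k-1}+\nu_k ,
\]
where the $\nu_k$ are independent with a law $\mathcal N(0,\Sigma)$ that does not depend on the scheme. The measurements and the innovations of the filter generate the same filtration $(\cF_k)$.

\subsection{Controller Structure}

The observer on the controller side is
\begin{equation}\label{eq:obs}
z_k=\hat x_k\ \text{ if }\delta_k=1,\qquad z_k=Az_{k-1}+Bu_{k-1}\ \text{ if }\delta_k=0,
\end{equation}
with $z_0=0$. Time $0$ is treated as a transmission.

A scheme is {\em observer-based} if $u_k=Kz_k$, whatever its sampling rule. A sampling rule is {\em symmetric} if, given the innovations up to the last transmission, its decision is unchanged when all later innovations change sign. Every threshold on a norm of the observer error is symmetric. We let $\Jo$ be the infimum of \eqref{eq:cost} over all schemes that are observer-based {\em or} have a symmetric sampling rule. The question is whether $J^*=\Jo$.

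We compare these schemes with controllers of the form
\begin{equation}\label{eq:offset}
u_k=Kz_k+\Lambda^{-1/2}b_{k-t(k)},
\end{equation}
where $t(k)\le k$ is the time of the last transmission, $b_0=0$, and $b=(b_1,b_2,\dots)$ is a fixed sequence of {\em offsets} in $\R^m$. Such a controller needs only a timer in addition to the observer.

\section{Output Processing Unit}

This section describes the best sampling rule for given offsets. Section~\ref{sec:stop} reduces its design to a stopping problem, and Section~\ref{sec:dec} gives a class of plants for which offsets are useless.

\subsection{Event-triggered Sampling as a Stopping Problem}\label{sec:stop}

Count time from the last transmission. As long as the sensor is silent, the error $e_k=\hat x_k-z_k$ satisfies
\[
e_k=Ae_{k-1}+\nu_k,\qquad e_0=0,
\]
and we put $\tu_k:=He_k$. Credit each silent step with an amount $\rho\ge0$, let $g_k:=\rho-|\tu_k-b_k|^2$, and define
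\begin{equation}\label{eq:V}
V_N(\rho,b):=\sup_{1\le\tau\le N+1}\E\sum_{k=1}^{\tau-1}g_k,\qquad V(\rho,b):=\sup_N V_N(\rho,b),
\end{equation}
where $\tau$ ranges over stopping times. Backward induction, see \ref{fact:stop} in \ref{app:facts}, gives
\begin{equation}\label{eq:snell}
V_N(\rho,b)=\E\,U_1^+,\qquad U_N=g_N,\qquad U_k=g_k+\E[U_{k+1}^+\mid\cF_k].
\end{equation}
The next lemma is an average-cost form of a standard reduction \cite{LM11,MH13,MH17}. Its proof is in \ref{app:proofs}. We write $J_0$ for the optimal cost when transmissions are free.

\begin{lemma}\label{lem:red}
Let $\rho\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\rho+V(\rho,b)>\lambda$, then some scheme with the controller \eqref{eq:offset} has $J<J_0+\rho$, bounded inter-sampling times, and $\sup_k\E|x_k|^2<\infty$.
\item If $\rho+V(\rho,0)\le\lambda$, then $\Jo\ge J_0+\rho$.
\item If $\rho+V(\rho,b)\le\lambda$ for all $b$, then $J^*\ge J_0+\rho$.
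\end{enumerate}
\end{lemma}

\subsection{Plants with Decoupled Modes}\label{sec:dec}

The rearrangement argument of \cite{HMY08,LM11,NBTV13} can be applied to one block of coordinates at a time. This gives the following statement, also proved in \ref{app:proofs}.

\begin{lemma}\label{lem:dec}
Suppose that, in some coordinates, $A$, $\Sigma$ and $H^\top H$ are block diagonal with blocks $a_iO_i$, $\sigma_i^2I$ and $c_i^2I$, where each $O_i$ is orthogonal. Then $V(\rho,b)\le V(\rho,0)$ for all $\rho$ and $b$, and $J^*=\Jo$.
\end{lemma}

The lemma covers every first-order plant. In the counterexample below, $A$ and $\Sigma$ are still diagonal, and only the weight $H^\top H$ couples the modes.

\section{Input Processing Unit}

We now construct offsets that improve on the observer.

\subsection{Construction of the Offset}\label{sec:constr}

Let the error consist of a slow and a fast unstable mode:
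\begin{equation}\label{eq:modes}
s_k=as_{k-1}+\sigma\xi_k,\qquad r_k=Mr_{k-1}+\eps\eta_k,\qquad \tu_k=s_k+r_k .
\end{equation}
Here $s_0=r_0=0$, the variables $\xi_k,\eta_k$ are independent and standard Gaussian, and
\[
a:=1.01,\qquad \eps:=M^{-1/2},\qquad L:=1+\left\lceil\frac{2\log(1/\sigma)}{\log a}\right\rceil .
\]
We will choose $\sigma\in(0,1)$ small, and then $M\ge2$ large. The controller departs from the observer at a single step:
\begin{equation}\label{eq:bbeta}
\boxed{\,b^\beta_{L+2}:=M\beta,\qquad b^\beta_k:=0\quad\text{for }k\ne L+2.\,}
\end{equation}
We take $\rho=1$, omit it from the notation, and compare $\beta=\beta_*:=0.04$ with $\beta=0$.

\begin{rem}[Heuristics for the Offset]
A silent step at time $L+2$ is worthwhile only if $r_{L+1}$ is within $O(1/M)$ of $\beta$. At time $L$ the sensor knows $r_{L+1}$ only to within $\eps\gg1/M$. This event is therefore too unlikely to influence its decisions up to time $L$. On this event $r_L\approx0$ and, for small $\sigma$, the sensor stays silent at time $L$ roughly when
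\[
s_L^2<1+\big(1-(as_L+\beta)^2\big)^+ .
\]
For $\beta=0$ this is the interval $|s_L|<1$. For $\beta=\beta_*$ its right end stays at $1$ and its left end moves outward. Since the slow mode has spread $s_L$ almost uniformly, the longer interval is the more probable one.
\end{rem}

\subsection{Suboptimality of the Observer}

We can now state the main result.

\begin{thm}\label{thm:main}
The equality $J^*=\Jo$ holds for all problems of order $n$ satisfying \ref{ass:1} and \ref{ass:2} if and only if $n=1$. More precisely, the following statements hold:
\begin{itemize}
\item For each $n\ge2$, there is a nonempty open set of data $(A,B,C,\Sigma_w,\Sigma_v,Q,R,\lambda)$, with $m=1$ and $p=n$, for which a scheme with the controller \eqref{eq:offset} has $J<\Jo$. This scheme has bounded inter-sampling times and keeps the state bounded in mean square.
\item For $n=2$, this set contains a problem with diagonal noise covariances and
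\begin{equation}\label{eq:data}
A=\begin{bmatrix}1.01&0\\0&M\end{bmatrix},\qquad B=\begin{bmatrix}1\\1\end{bmatrix},\qquad C=Q=I,\qquad R=1 .
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}[Trade-off between sampling and performance]
The price only serves to combine two criteria. Any observer-based or symmetric scheme whose average sampling rate does not exceed that of our scheme has a strictly larger quadratic cost. Any such scheme that matches our quadratic cost samples strictly more often.
\end{rem}

\begin{proofof}{Theorem~\ref{thm:main}}
The case $n=1$ follows from Lemma~\ref{lem:dec}. In Steps~1--3 we show that, for suitable $\sigma$ and $M$, the system \eqref{eq:modes} satisfies
\begin{equation}\label{eq:goal}
V_{L+2}(b^{\beta_*})>V(0).
\end{equation}
For $\sigma\ge0$ and a standard Gaussian $\xi$, put
\[
f_\sigma(t):=\E\big(1-(t+\sigma\xi)^2\big)^+,\qquad
\psi_\sigma(y):=\int_\R\big(f_\sigma(t)-(y^2-1)^+\big)^+dt .
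\]
Then $\psi_\sigma\le\int f_\sigma=4/3$, and $|f_\sigma-f_0|\le2\sigma$ because $f_0$ is $2$-Lipschitz. Moreover,
\begin{equation}\label{eq:psi}
\psi_0(y)=\tfrac43\Big(\big(1-(y^2-1)^+\big)^+\Big)^{3/2}\ge\tfrac43\Big(1-\tfrac32(y^2-1)^+\Big).
\end{equation}

{\em Step 1--Isolating the effect of the offset:}
For $j>k\ge0$, the conditional law of $\tu_j$ given $\cF_k$ is Gaussian with standard deviation at least $\eps M^{j-k-1}$. Bounding its density, we get for any offsets
\begin{equation}\label{eq:small}
\E[g_j^+\mid\cF_k]\le M^{3/2-(j-k)},\qquad \sum_{j\ge k+2}\E[g_j^+\mid\cF_k]\le2\eps .
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
V(0)\le V_{L+2}(0)+\sum_{j\ge L+3}\E g_j^+\le V_{L+2}(0)+2M^{-L-3/2}.
\end{equation}

Let $U_k$ solve \eqref{eq:snell} for the horizon $L+1$ and zero offsets, and let $U_k'$ solve it for the horizon $L+2$ and the offsets $b^\beta$. Put $\bar\sigma:=(\sigma^2+\eps^2)^{1/2}$ and
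\[
t:=as_{L+1}+M(r_{L+1}-\beta).
\]
Then $U_{L+1}=1-\tu_{L+1}^2$ and $U'_{L+1}=U_{L+1}+f_{\bar\sigma}(t)$, so that
\[
Z:=(U'_{L+1})^+-U_{L+1}^+=\big(f_{\bar\sigma}(t)-(\tu_{L+1}^2-1)^+\big)^+ .
\]
For $k\le L$, define
\[
G_k:=g_k+\E[g_{k+1}^+\mid\cF_k]=1-\tu_k^2+f_{\bar\sigma}(as_k+Mr_k).
\]
Both $U_{k+1}^+$ and $(U'_{k+1})^+$ lie between $g_{k+1}^+$ and $\E[\sum_{j\ge k+1}g_j^+\mid\cF_{k+1}]$. Hence \eqref{eq:small} gives $G_k\le U_k\le U_k'\le G_k+2\eps$. We also have $U_k'-U_k=\E[(U'_{k+1})^+-U_{k+1}^+\mid\cF_k]$ and
\[
\one\{U_k>0\}(U_k'-U_k)\le(U_k')^+-U_k^+\le\one\{U_k'>0\}(U_k'-U_k).
\]
Iterating these relations for $k=1,\dots,L$ yields
\begin{equation}\label{eq:sandwich}
\E\Big[Z\,\one\big\{\min_{k\le L}G_k>0\big\}\Big]\le V_{L+2}(b^\beta)-V_{L+1}(0)\le\E\Big[Z\,\one\big\{\min_{k\le L}G_k>-2\eps\big\}\Big].
\end{equation}

{\em Step 2--The fast mode:}
Fix $\sigma$, and hence $L$. In the two expectations in \eqref{eq:sandwich}, use $t$ in place of $\eta_1$ as an integration variable. It is an affine function of $\eta_1$ with slope $\eps M^{L+1}$. With $c_M:=\sqrt{2\pi}\,M^{L+1/2}$ and $E$ either of the two events, we obtain
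\begin{equation}\label{eq:change}
c_M\,\E[Z\one_E]=\E\int_\R Z\,\one_E\,e^{-\eta_1^2/2}\,dt ,
\end{equation}
where the last expectation is over $\xi_1,\dots,\xi_{L+1},\eta_2,\dots,\eta_{L+1}$.

Hold these variables and $t$ fixed, and let $M\to\infty$. The slow mode does not depend on $M$, and $r_{L+1}=\beta+(t-as_{L+1})/M\to\beta$. The backward recursion $Mr_k=r_{k+1}-\eps\eta_{k+1}$ gives $Mr_L\to\beta$, and $Mr_k\to0$ for $1\le k<L$. Thus $r_k\to0$ for $k\le L$, and $\eta_1=Mr_1/\sqrt M\to0$. It follows that
\begin{gather*}
G_k\to1-s_k^2+f_\sigma(as_k)\quad(k<L),\qquad G_L\to1-s_L^2+f_\sigma(as_L+\beta),\\
Z\to\big(f_\sigma(t)-((s_{L+1}+\beta)^2-1)^+\big)^+ .
\end{gather*}
Once $\bar\sigma\le2\sigma$, the integrand in \eqref{eq:change} is at most $f_{\bar\sigma}(t)\le2f_{2\sigma}(t)$, which is integrable. We may thus apply Fatou's lemma in both directions. For $\beta=\beta_*$, the left side of \eqref{eq:sandwich} gives
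\[
\liminf_{M\to\infty}c_M\big(V_{L+2}(b^{\beta_*})-V_{L+1}(0)\big)\ge\Phi_*,
\]
where
\[
\Phi_*:=\E\Big[\one\big\{\max_{k<L}|s_k|<1\big\}\,\one\big\{s_L^2<1+f_\sigma(as_L+\beta_*)\big\}\,\psi_\sigma(s_{L+1}+\beta_*)\Big].
\]
For $\beta=0$, the right side of \eqref{eq:sandwich} and the bound \eqref{eq:tail} give
\[
\limsup_{M\to\infty}c_M\big(V(0)-V_{L+1}(0)\big)\le\Phi_0:=\tfrac43\,\PP\big\{s_L^2\le1+f_\sigma(as_L)\big\}.
\]
So \eqref{eq:goal} holds for all large $M$ as soon as $\Phi_*>\Phi_0$.

{\em Step 3--The slow mode:}
Now let $\sigma\to0$, and let $v^2:=\Var s_L$. The choice of $L$ gives $v\ge\sigma a^{L-1}\ge1/\sigma$. If $|s|>1$, then $f_\sigma(as)\le2\sigma$. The event in $\Phi_0$ therefore implies $|s_L|\le1+\sigma$, and
\begin{equation}\label{eq:Phi0}
\limsup_{\sigma\to0}\sqrt{2\pi}\,v\,\Phi_0\le\tfrac43\cdot2 .
\end{equation}

To bound $\Phi_*$, condition on $s_L=\alpha$, where $-a<\alpha<1$. For $k<L$, the conditional mean of $s_k$ is $\alpha a^{L-k}v^{-2}\Var s_k$. Its modulus is at most $|\alpha|/a<1$, because $v^2\ge a^{2(L-k)}\Var s_k$. The conditional variance is at most $\Var(s_k-a^{k-L}s_L)\le\sigma^2/(a^2-1)$. By Chebyshev's inequality,
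\[
\PP\Big\{\max_{k<L}|s_k|\ge1\ \Big|\ s_L=\alpha\Big\}\le\frac{L\sigma^2}{(a^2-1)(1-|\alpha|/a)^2}\to0 .
\]
Next, $\alpha^2<1+f_0(a\alpha+\beta_*)$. This is clear if $|\alpha|<1$. For $-a<\alpha\le-1$ it follows from
\[
\alpha^2+(a\alpha+\beta_*)^2\le1.0201+0.9801^2<2 .
\]
Finally, $s_{L+1}=a\alpha+\sigma\xi_{L+1}$, and the density of $s_L$ at $\alpha$, multiplied by $\sqrt{2\pi}\,v$, tends to $1$. Since $a\alpha+\beta_*$ ranges over $(-0.9801,1.05)$, Fatou's lemma and \eqref{eq:psi} give
\[
\liminf_{\sigma\to0}\sqrt{2\pi}\,v\,\Phi_*\ge\int_{-a}^1\psi_0(a\alpha+\beta_*)\,d\alpha
\ge\frac43\Big(2.01-\frac32\int_1^{1.05}(y^2-1)\,dy\Big)>\frac43\cdot2.006 .
\]
Comparison with \eqref{eq:Phi0} shows that $\Phi_*>\Phi_0$ for small $\sigma$. We fix such a $\sigma$, and then an $M$ for which \eqref{eq:goal} holds.

{\em Step 4--Return to the plant:}
Take the data \eqref{eq:data}. Both entries of $H=(H_1,H_2)$ are nonzero, since otherwise $a$ or $M$ would be an eigenvalue of the stable matrix $A+BK$. Let $\Sigma_w=\Sigma_v=\diag(\theta_1,\theta_2)$. The Kalman filter splits into two scalar filters, and by scaling $\Sigma_{ii}$ is a fixed positive multiple of $\theta_i$. As $H$ does not depend on the noise, we can choose $\theta_1,\theta_2>0$ with $H_1^2\Sigma_{11}=\sigma^2$ and $H_2^2\Sigma_{22}=\eps^2$. Then $\tu_k$ has the form \eqref{eq:modes}. By \eqref{eq:goal} there is a price with
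\begin{equation}\label{eq:price}
1+V(0)<\lambda<1+V_{L+2}(b^{\beta_*}).
\end{equation}
Lemma~\ref{lem:red} now gives a scheme with $J<J_0+1\le\Jo$.

For $n>2$, append $n-2$ stable modes without input, with independent noises, and keep $C=Q=I$. The gain vanishes on these modes, so $\tu_k$ is unchanged.

It remains to prove openness. The matrices $H$ and $\Sigma$, and hence each $V_N(b)$, depend continuously on the data. Near our example the dominant eigenvalue of $A$ stays simple, excited by the noise and seen by $H$. Therefore $\Var\tu_k$ grows geometrically, uniformly on a neighbourhood. Since $0\le V(0)-V_N(0)\le\sum_{k>N}(\Var\tu_k)^{-1/2}$, the value $V(0)$ is continuous there too, and \eqref{eq:price} persists.
\end{proofof}

\begin{rem}[Finite horizon and delayed packets]
The model of \cite{SBHJ23} has a finite horizon and delivers each packet one step late. Neither feature changes the conclusion. With the terminal weight $P$, the proof of Lemma~\ref{lem:red} bounds the $N$-step costs up to $o(N)$, so our scheme wins for all large $N$. With the delay, $u_{k+1}$ is independent of $\nu_{k+1}$. This adds a constant to $J_0$ and replaces $H$ by $HA$. Both entries of $HA$ are nonzero, so Step~4 applies as before. Certainty equivalence with respect to the true conditional mean \cite{MH13} and the equilibrium property of \cite{SBH22} are not affected.
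\end{rem}

\subsection{Sampling in Continuous Time}

The preceding construction uses a mode that is fast compared with the clock. To see that the phenomenon does not depend on having a clock, consider
\begin{equation}\label{eq:ct}
dx=(Ax+u)\,dt+G\,dw,\qquad x(0)=0,
\end{equation}
where $w$ is a standard Brownian motion and $G$ has full column rank. The sensor measures $x$ and may transmit at any stopping time. With $n(T)$ the number of transmissions up to time $T$, the cost is
\[
J:=\limsup_{T\to\infty}\frac1T\,\E\Big[\int_0^T(x^\top Qx+u^\top Ru)\,dt+\lambda\,n(T)\Big].
\]
The observer follows $\dot z=Az+u$ and is reset to $x$ at transmissions. We define $\Jo$ as before, with $K$ the continuous-time LQ gain.

For a square-integrable matrix kernel $h$, let $\tu(t):=\int_0^th(t-t')\,dw(t')$. In analogy with \eqref{eq:V}, but with a time-dependent credit, put
\[
V_T(h,\rho,b):=\sup_{\tau\le T}\E\int_0^\tau\big(\rho(t)-|\tu(t)-b(t)|^2\big)dt .
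\]
The following lemma is proved in \ref{app:proofs}.

\begin{lemma}\label{lem:ct}
There are $T>5$, $s\in(0,1)$ and step functions $h,b$ such that $V_T(h,\rho,b)>V_T(h,\rho,0)$, where $\rho=1$ on $[0,5]$ and $\rho=s$ on $(5,T]$.
\end{lemma}

\begin{thm}\label{thm:ct}
There are a finite-dimensional plant \eqref{eq:ct}, weights $Q,R>0$ and a price $\lambda>0$ for which some scheme with bounded inter-sampling times has $J<\Jo$.
\end{thm}

\begin{proofof}{Theorem~\ref{thm:ct}}
{\em Step 1--A time-invariant realization:}
We modify the problem of Lemma~\ref{lem:ct} three times. Each modification changes the integrand by an arbitrarily small amount in $L^1(dt\otimes d\PP)$ on $[0,T]$, so the strict inequality survives. New outputs receive zero offset. Adding independent noise to the filtration does not change a value.

First we make the credit constant. For small $\theta$, let $h_0:=((1-s)/\theta)^{1/2}\one_{[5,5+\theta]}$. Append $d$ outputs with kernel $h_0/\sqrt d$, driven by new independent Brownian motions. As $d\to\infty$, the sum of their squares tends in $L^1$ to $\int_0^th_0^2$. This equals $1-\rho(t)$ outside an interval of length $\theta$. We may thus assume $\rho\equiv1$.

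Second, we approximate the kernel in $L^2[0,T]$ by a polynomial. A polynomial kernel has the form $He^{At}G$, with one chain of integrators for each component of $w$.

Third, we append an independent scalar mode with kernel $e^{\mu(t-T)}$. Its variance is at most $1/(2\mu)$ on $[0,T]$. For large $\mu$ it is at least $e^{2\mu(t-T)}/(4\mu)$ when $t>T$, so that
\[
\int_T^\infty\E\big(1-|\tu(t)|^2\big)^+dt\le\int_0^\infty\min\{1,2\sqrt\mu\,e^{-\mu t}\}\,dt\to0\qquad(\mu\to\infty).
\]

Omitting $h$ and $\rho$ from the notation, we now have $V(0):=\sup_{T'}V_{T'}(0)<V_T(b)$. Appending a small multiple of the identity to the rows of $H$ does not increase $V(0)$ and changes $V_T(b)$ little. So we may assume $H^\top H>0$. Projecting $b$ onto the range of $H$ does not decrease $V_T(b)$, so we may also assume $b(t)=Hd(t)$.

{\em Step 2--The control problem:}
For small $c>0$, let $R:=c^2(H^\top H)^{-1}$ and $Q:=H^\top H-c(A+A^\top)>0$. Then $P=cI$ is the stabilizing solution of the Riccati equation, and $K^\top RK=H^\top H$. By It\^o's formula, the quadratic cost rate equals a constant $J_0$ plus $(u-Kx)^\top R(u-Kx)$, up to a terminal term. Between transmissions we apply $u=K(z+d)$, with $d$ evaluated at the time elapsed since the last one. The excess cost rate is then $|\tu-b|^2$.

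Choose $\lambda$ with $V(0)<\lambda<V_T(b)$. The proof of Lemma~\ref{lem:red} applies with integrals in place of sums, and with $\lambda$ in place of $\lambda-\rho$ because a transmission takes no time. It gives $J<J_0+1\le\Jo$.
\end{proofof}

\section{Illustrative example}\label{sec:example}

The mechanism is easiest to see in a three-step estimation problem with time-varying data. Let $x_1=(\zeta_1,\zeta_2)\sim\mathcal N(0,v^2I)$ and $x_2=x_3=(\zeta_1+\eps\xi,\zeta_2)$, where $\xi$ is an independent standard Gaussian variable. The sensor sees the state. At a silent step, the receiver pays its squared error in estimating $H_kx_k$, where
\[
H_1=(1,0),\qquad H_2=(0,1),\qquad H_3=M(-1,1).
\]
The prices are $\lambda_1=3-\E\min\{1,M^2\eps^2\xi^2\}$, $\lambda_2=2$ and $\lambda_3=1$. A first transmission at time $1$, $2$ or $3$ then leads to a remaining cost of $3$, $2$ or $1$.

Suppose that a receiver which has heard nothing uses the estimates $0$, $0$ and $M\beta$. The observer corresponds to $\beta=0$. By \eqref{eq:snell}, the best sampling rule has cost $3-\E(U+D_\beta)^+$, where
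\[
U:=1-\zeta_1^2+(1-\zeta_2^2)^+,\qquad
D_\beta:=\E\Big[\big(1-(\zeta_2^2-1)^+-M^2(\zeta_2-\zeta_1-\beta-\eps\xi)^2\big)^+\,\Big|\,x_1\Big].
\]
Let $\gamma_\eps$ be the density of $\eps\xi$. As $M\to\infty$ with $\eps$ fixed, $MD_\beta$ converges boundedly to $\psi_0(\zeta_2)\gamma_\eps(\zeta_2-\zeta_1-\beta)$. Letting $M\to\infty$, then $v\to\infty$, and then $\eps\to0$, we find
\[
2\pi v^2M\big(\E(U+D_\beta)^+-\E U^+\big)\to I(\beta):=\int_\R\one\{U(\zeta,\zeta+\beta)>0\}\,\psi_0(\zeta+\beta)\,d\zeta .
\]

The set $\{U>0\}$ is the union of the strip $|\zeta_1|<1$ and the disc of radius $\sqrt2$. The diagonal passes through its inward corners $\pm(1,1)$, and $I(0)=\frac43\cdot2$. The parallel line with $\beta=0.15$ lies in the set for $-1.072<\zeta<1$. By \eqref{eq:psi},
\[
I(0.15)\ge\frac43\Big(2.072-\frac32\int_1^{1.15}(y^2-1)\,dy\Big)>\frac43\cdot2.036 .
\]
Thus the offset lowers the cost for suitable $\eps$, $v$ and $M$.

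\begin{rem}[Two steps are not enough]
Consider a two-step Gaussian problem of any dimension. After a transmission at the first step, the zero offset is optimal by \ref{fact:prek}. Before any transmission, the quantity to maximize has the form $\E(\rho_1-q+f)^+$, where $q=|H_1x_1-b_1|^2$ and $f=\E[(\rho_2-|H_2x_2-b_2|^2)^+\mid x_1]$. The function $f$ is log-concave in $(x_1,b_2)$, and
\[
(\rho_1-q+f)^+=\int_\R\one\{q<t\}\,\one\{f>t-\rho_1\}\,dt .
\]
For each $t$, the integrand is the indicator of a symmetric convex set of points $(x_1,b_1,b_2)$. By \ref{fact:prek}, its expectation is largest at $b_1=b_2=0$.
\end{rem}

\section{Conclusions}

Beyond first order, a linear observer and a symmetric sampling rule need not give the best trade-off between performance and communication. By Lemma~\ref{lem:red}, adding timer-driven offsets to the observer is always enough to approach the optimum. Several questions remain. We have not determined how large the improvement can be, nor the smallest order at which it occurs in continuous time. Our discrete-time example uses two measured outputs, and the case of one input and one output is not settled here. It would also be of interest to find the optimal offsets when the packets are dynamically quantized, as in \cite{TPF16}.

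\appendix

\section{Proofs of Lemmas}\label{app:proofs}

\begin{proofof}{Lemma~\ref{lem:red}}
Let $S_N:=\sum_{k=1}^N\big(|\Lambda^{1/2}(u_k-K\hat x_k)|^2+\lambda\delta_k\big)$.

(a) By \eqref{eq:V}, there is a bounded stopping time $\tau$ with
\[
\lambda+\E\sum_{k=1}^{\tau-1}|\tu_k-b_k|^2<\rho\,\E\tau .
\]
Use \eqref{eq:offset}, and restart this stopping rule after each transmission. The cycles are independent and identically distributed, so $\lim\E S_N/N<\rho$ by the renewal--reward theorem. Then \ref{fact:lq} gives $J<J_0+\rho$. The signal $u_k-Kx_k$ has bounded second moments and $A+BK$ is stable, so $\sup_k\E|x_k|^2<\infty$.

(b), (c) Consider a scheme with $J<\infty$, and a cycle that starts with a transmission at a time $t\le N$. While no packet arrives, the vectors $b_k:=\Lambda^{1/2}(u_{t+k}-Kz_{t+k})$ are determined by $\cF_t$. Given $\cF_t$, the expected sum of $\rho-|\tu_k-b_k|^2$ over the silent steps of this cycle, up to time $N$, is at most $V(\rho,b)$.

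For an observer-based scheme, $b=0$. For a symmetric rule, $\tu_k$ has conditional mean zero on the event that the first $k$ steps of the cycle are silent. Replacing $b$ by $0$ then does not decrease the expected sum. In both cases that sum is at most $V(\rho,0)$.

Under the hypothesis of (b) or (c), each cycle therefore contributes at most $\lambda-\rho$ to $\rho N-\E S_N$. Each transmission at a time in $[1,N]$ contributes at most $\rho-\lambda$. There is one more cycle than there are such transmissions, so $\E S_N\ge\rho N-\lambda$ for every $N$. Since $Q>0$ and $J<\infty$, the terminal term in \ref{fact:lq} is bounded along a subsequence. Hence $J\ge J_0+\rho$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:dec}}
Projecting the offsets onto the range of $H$ can only help, so we may write $|\tu_k-b_k|^2=\sum_ic_i^2|e_k^i-d_k^i|^2$. It suffices to show that $V_N$ does not decrease when the offsets of one block are set to zero. We drop the index of this block and assume, by continuity of $V_N$, that $a$, $\sigma$ and $c$ are nonzero.

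Write $U_k^+=\Theta_k(e,\omega)$, where $e$ is the error in this block and $\omega$ is the history of the other blocks, which evolve independently of it. Then \eqref{eq:snell} reads
\[
\Theta_k=\big(\rho_k(\omega)-c^2|e-d_k|^2+\Xi_k\big)^+,\qquad
\Xi_k(e,\omega):=\E[\Theta_{k+1}(aOe+\nu,\omega')\mid\omega],
\]
where $\omega'$ is the history one step later and $\Theta_{N+1}=0$. A superscript $0$ refers to zero offsets in this block.

We claim that $\Theta_k\prec\Theta_k^0$ for each $\omega$, in the sense of \ref{fact:riesz}. This relation is preserved by Gaussian convolution, by the substitution $e\mapsto aOe$, and by averaging over $\omega'$. So the claim at $k+1$ gives $\Xi_k\prec\Xi_k^0$, and $\Theta_k^0$ is radially nonincreasing. For a set $E$ of finite measure and $F:=E\cap\{\Theta_k>0\}$,
\[
\int_E\Theta_k=\int_F\big(\rho_k-c^2|e-d_k|^2+\Xi_k\big)\le\int_{F^*}\big(\rho_k-c^2|e|^2+\Xi_k^0\big)\le\int_{E^*}\Theta_k^0 .
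\]
This proves the claim. The density of the first error is a mixture of indicators of centred balls, so $\E\Theta_1\le\E\Theta_1^0$.

Finally, take $\rho=\Jo-J_0$. Lemma~\ref{lem:red}(a) forces $\rho+V(\rho,0)\le\lambda$, and part (c) then gives $J^*\ge\Jo$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:ct}}
We choose parameters in the following order: $\omega<1/2$ small with $2/\omega$ an integer, $D$ large, a large multiple $\ell$ of $2/\omega$, and then $\kappa$, $s$ and $T-5$ small.

{\em Step 1--The kernel:}
Let $w$ be scalar. Put $p(t):=Dw(t-2)$ for $t\ge2$, and $p(t):=0$ for $t<2$. Let $Y(t):=(p(t-3+j/\ell))_{j=1}^{3\ell}$. We identify $Y:=Y(5)$ with the piecewise linear interpolant of $p$ on the grid of mesh $1/\ell$ in $[2,5]$.

Let $\chi_1$ and $\chi_2$ be the tent functions on $[2,2+\omega]$ and $[3,3+\omega]$ with $\int\chi_i^2=1$. Let $\Pi$ be the orthogonal projection of $\R^{3\ell}$ whose kernel is spanned by $\chi_1+\chi_2$, and set
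\[
\tu(t):=\big(p(t),\,\kappa\Pi Y(t)\big).
\]
This process has a step function as its kernel, and it is known to the sensor two time units in advance. The vector $\tu(5)$ is a linear function of $Y$ which vanishes exactly on the multiples of $\chi_1+\chi_2$. Let $b_*$ be its value at $Y=\beta\chi_2$, where $\beta:=2/5$, and let $b:=b_*\one_{(5,T]}$.

{\em Step 2--The decisions up to time 5:}
Let $X_t:=\int_0^t(1-|\tu|^2)$ and $V^\circ:=\sup_{\tau\le5}\E X_\tau$. Let $\cG$ be the event that $|\tu|<1$ on $[0,5]$ outside $(2,2+\omega)\cup(3,3+\omega)$, and that
\[
\max\{X_3,X_4\}>\max_{[2,2+\omega]}X,\qquad X_5>\max_{[3,3+\omega]}X .
\]
On $\cG$, every $t<5$ is followed by a larger value of $X$ in $[t,\min\{t+2,5\}]$. The first maximizer of $X$ on $[\tau,\min\{\tau+2,5\}]$ is known at time $\tau$, so it is again a stopping time. Hence every optimal $\tau$ equals $5$ almost surely on $\cG$.

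Next consider the event, known at time $2$,
\[
\cB:=\Big\{\max_{[2+\omega,4]}X<X_2-2\omega-2/D\Big\}.
\]
If $2+\omega\le\tau\le5$, then $X_\tau\le\max_{[2+\omega,4]}X+\omega+\int_{4+\omega}^5\one\{|p|<1\}$. Given $\cF_{2+\omega}$, the last integral has expectation at most $\int_0^1dt/(D\sqrt t)=2/D$. So $\E[X_\tau\mid\cF_{2+\omega}]<X_2-\omega$ on $\cB\cap\{\tau\ge2+\omega\}$. On $\cB\cap\{\tau\ge2\}$ we can replace $\tau$ by the first maximizer of $X$ on $[2,2+\omega]$. This shows that
\begin{equation}\label{eq:bad}
\omega\,\PP(\cB\cap\{\tau\ge2+\omega\})\le V^\circ-\E X_\tau\qquad\text{for all }\tau\le5 .
\end{equation}

{\em Step 3--The last interval:}
Let $\delta:=T-5\to0$, and define
\[
I_*:=\E\big[\one_\cG\,(s-|\tu(5)-b_*|^2)^+\big],\qquad I_0:=\E\big[\one_{\cB^c}\,(s-|\tu(5)|^2)^+\big].
\]
Follow an optimal rule for $V^\circ$, and continue to $T$ if it reaches time $5$ with $|\tu(5)-b_*|^2<s$. As $\tu$ is continuous in mean square, $V_T(h,\rho,b)\ge V^\circ+\delta I_*-o(\delta)$.

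If $\tau$ is optimal for $V_T(h,\rho,0)$, then $\E X_{\min\{\tau,5\}}\ge V^\circ-\delta$. By \eqref{eq:bad}, $\PP(\cB\cap\{\tau>5\})\le\delta/\omega$. Hence $V_T(h,\rho,0)\le V^\circ+\delta I_0+o(\delta)$. It remains to arrange that $I_*>I_0$.

{\em Step 4--Comparison of two chords:}
The vector $Y$ has a density proportional to $\exp(-\|\dot Y\|_{L^2}^2/(2D^2))$. It is independent of the remainder $p-Y$, which consists of Brownian bridges. As $s\to0$, the expectations $I_*$ and $I_0$ concentrate on the parallel lines $Y=\zeta\chi_1+(\zeta+\beta)\chi_2$ and $Y=\zeta(\chi_1+\chi_2)$, $\zeta\in\R$. The events $\cG$ and $\cB$ are open for the uniform norm of $p$. Rescale the variables transverse to these lines by $\sqrt s$, and apply Fatou's lemma, with Gaussian domination in $\zeta$. With a common factor $c(s)>0$ and $c_\omega:=\frac12\|\dot\chi_1\|_{L^2}^2$, we get
\begin{align}
\liminf_{s\to0}\frac{I_*}{c(s)}&\ge\int_\R\PP\big(\cG\mid Y=\zeta\chi_1+(\zeta+\beta)\chi_2\big)\,e^{-c_\omega(\zeta^2+(\zeta+\beta)^2)/D^2}d\zeta,\label{eq:ch1}\\
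\limsup_{s\to0}\frac{I_0}{c(s)}&\le\int_\R\PP\big(\cB^c\mid Y=\zeta(\chi_1+\chi_2)\big)\,e^{-2c_\omega\zeta^2/D^2}d\zeta.\label{eq:ch2}
\end{align}

Let $\kappa\to0$ and then $\ell\to\infty$. Under either conditioning, $|\tu|^2$ converges uniformly, in probability, to the square of the prescribed combination of tents. For the limit path in \eqref{eq:ch1}, the event $\cG$ holds if
\[
(\zeta+\beta)^2<2-\omega\qquad\text{and}\qquad\big(\,\zeta^2<1-\omega\ \text{ or }\ \zeta^2+(\zeta+\beta)^2<2-\omega\,\big).
\]
For the limit path in \eqref{eq:ch2}, we have $\max_{[2+\omega,4]}X-X_2\le\max\{1+\omega-\zeta^2,\,2-2\zeta^2\}$. So $\cB$ holds if $\zeta^2>1+3\omega+2/D$.

Now let $D\to\infty$ and then $\omega\to0$. The lower limit of the integral in \eqref{eq:ch1} is at least $1+\frac12(\beta+\sqrt{4-\beta^2})>2.17$. The upper limit of the integral in \eqref{eq:ch2} is at most $2$. Thus $I_*>I_0$ for a suitable choice of the parameters.
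\end{proofof}

\section{Basic Facts}\label{app:facts}

The following classical results were used above.
\begin{facts}
\item\label{fact:lq} {\em Completion of squares} \cite{Astr70}. For every scheme with finite second moments,
\[
\E\sum_{k=1}^N(x_k^\top Qx_k+u_k^\top Ru_k)+\E\,x_{N+1}^\top Px_{N+1}
=\E\,x_1^\top Px_1+NJ_0+\E\sum_{k=1}^N|\Lambda^{1/2}(u_k-K\hat x_k)|^2 .
\]
\item\label{fact:stop} {\em Optimal stopping} \cite{PS06}. For integrable adapted rewards $g_k$, the finite-horizon value in \eqref{eq:V} is given by \eqref{eq:snell}. On a compact interval, a continuous process that is adapted to a Brownian filtration and has an integrable maximal modulus admits an optimal stopping time.
\item\label{fact:prek} {\em Pr\'ekopa's theorem} \cite{Prek73}. Marginals of log-concave functions are log-concave. In particular, if $F(x,b)\ge0$ is log-concave and even, and $x$ is centred and Gaussian, then $\E F(x,b)$ is largest at $b=0$.
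\item\label{fact:riesz} {\em Riesz's inequality} \cite{LiebLoss}. Let $E^*$ be the centred ball with the volume of $E$. For nonnegative integrable functions, write $f\prec g$ if $g$ is radially nonincreasing and $\int_Ef\le\int_{E^*}g$ for every set $E$ of finite measure. For an isotropic centred Gaussian density $\gamma$, one has $\int_E\gamma*f\le\int_{E^*}\gamma*f^*$, where $f^*$ is the symmetric decreasing rearrangement of $f$. Since $\gamma*\one_{E^*}$ is radially nonincreasing, $f\prec g$ implies $\gamma*f\prec\gamma*g$.
\end{facts}

\end{document}
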